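\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\op}{\operatorname}
\newcommand{\tr}{\operatorname{tr}}

\title[Symmetric vertices and relative traces]{Symmetric vertices and relative traces in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an indecomposable module for a finite group over an algebraically closed field of characteristic $2$, and assume that $M$ carries a non-degenerate invariant symmetric bilinear form. J. C. Murray proved that a Green vertex has index at most $2$ in each symmetric vertex of $M$. He showed that the index is $1$ precisely when some such form is non-degenerate on a source, and that $M$ then lies in the principal block.

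We give a short proof of this theorem which uses only relative traces and Fitting's Lemma. The Puig correspondence and the theory of forms on projective modules are not needed. We also recover Murray's results on the symmetric vertices of irreducible modules and of real $2$-blocks.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $2$. A bilinear form on a $kG$-module $M$ is called a $G$-form if it is symmetric, non-degenerate and $G$-invariant. This includes the symplectic case. A module with a $G$-form is said to have symmetric type.

Suppose that $M$ is indecomposable. For $H\leq G$, we call $M$ $H$-projective if it is a component of a module induced from $H$. By the work of J. A. Green \cite{GreenIndecomposable}, the minimal such subgroups are $2$-groups and form one conjugacy class. They are the Green vertices of $M$. If $V$ is one of them, a $V$-source of $M$ is an indecomposable $kV$-module $Z$ such that $M$ is a component of $\op{Ind}_V^GZ$. Any two $V$-sources are conjugate under $N_G(V)$.

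J. C. Murray \cite{Murray} introduced the corresponding notions for forms. An $H$-form $B_L$ on a $kH$-module $L$ induces a $G$-form $B_L^G$ on $\op{Ind}_H^GL$, for which the subspaces $g\otimes L$ are mutually orthogonal copies of $(L,B_L)$. A $G$-form $B$ on $M$ is {\em $H$-projective} if there is a form-preserving $kG$-map $(M,B)\rightarrow(\op{Ind}_H^GL,B_L^G)$, for some $(L,B_L)$. The module $M$ is {\em symmetrically $H$-projective} if at least one of its $G$-forms is $H$-projective. The minimal subgroups with this property are the {\em symmetric vertices} of $M$. They need not be conjugate to one another \cite[Example 1.1]{Murray}.

Our purpose is to give an elementary proof of Murray's main theorem:

\begin{Theorem}[{\cite[Theorem 1.2]{Murray}}]\label{T:vertex}
Suppose that $T$ is a symmetric vertex of an indecomposable $kG$-module $M$ of symmetric type. Then $M$ has a Green vertex $V\leq T$, and $[T:V]\leq2$. Moreover, precisely one of three cases occurs:
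\begin{itemize}
\item[(i)] Some $G$-form on $M$ is non-degenerate on some direct summand of $\op{Res}_V^GM$ which is a source of $M$. In this case $T=V$, and $M$ belongs to the principal $2$-block of $G$.
\item[(ii)] There is no such form, but the sources of $M$ are self-dual. In this case $[T:V]=2$.
\item[(iii)] No source of $M$ is self-dual. In this case $[T:V]=2$.
\end{itemize}
\end{Theorem}

The bound on $[T:V]$ is Corollary \ref{C:index}. The three cases are settled by Propositions \ref{P:forward} and \ref{P:converse}.

The proof in \cite{Murray}, which is the only earlier one that we know, obtains the bound by sorting the orbits of $G$ on triples of cosets. To separate the cases, it passes through the Puig correspondence to a projective module for a twisted group algebra of a subgroup of $N_G(V)/V$. It then removes the twist, applies the theory of forms on projective modules \cite{GowWillemsPIMs}, and lifts self-adjoint idempotents back to $M$. The assertion about the principal block comes from the theory of roots and Brauer's Third Main Theorem.

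We work inside the endomorphism ring of $M$ throughout. Let $\sigma$ be the adjoint of a $G$-form $B$. For a $kV$-endomorphism $u$ of $M$, let $\lambda_V(u)$ be the unique eigenvalue of $\tr_V^G(u)$. The key observation is that
$$
\lambda_V(u^\sigma u)=\lambda_V(u)^2,\quad\mbox{if $B$ is $V$-projective.}
$$
Iterating this identity produces a source on which $B$ is non-degenerate. Replacing $u$ by $cu$, for $c\in C_G(V)$, puts $M$ in the principal block. The converse comes from the same cancellation of terms that proves the identity, and the bound on $[T:V]$ comes from polarizing $u^\sigma u$.

The polarization argument also gives the next two results, in Section \ref{SS:Proofs}. In \cite{Murray} these too depend on the Puig correspondence.

\begin{Theorem}[{\cite[Theorem 1.3]{Murray}}]\label{T:TleqH}
With $M$ and $T$ as in Theorem \ref{T:vertex}, suppose that the $G$-form $B$ on $M$ is $T$-projective. Then the subgroups $H$ for which $B$ is $H$-projective are exactly those that contain a conjugate of $T$.
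\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.4]{Murray}}]\label{T:irreducible}
Any two symmetric vertices of a self-dual irreducible $kG$-module are conjugate in $G$.
\end{Theorem}

For completeness we include the application to blocks. R. Gow \cite{Gow} attached extended defect groups to each real $2$-block; we recall the definition in Section \ref{SS:blocks}. Write $B_1$ for the form on the $k(G\times G)$-module $kG$ that has $G$ as an orthonormal basis, and $\Delta H$ for the diagonal copy of $H\leq G$ in $G\times G$.

\begin{Theorem}[{\cite[Theorem 1.5]{Murray}}]\label{T:block}
Suppose that $E$ is an extended defect group of a real $2$-block ${\mathcal B}$ of $G$. Then
\begin{itemize}
\item[(i)] $E$ contains a conjugate of every symmetric vertex of every indecomposable ${\mathcal B}$-module of symmetric type.
\item[(ii)] $E$ is a symmetric vertex of a self-dual irreducible ${\mathcal B}$-module.
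\item[(iii)] $B_1$ restricts to a $\Delta E$-projective $G\times G$-form on ${\mathcal B}$, and $\Delta E$ is a symmetric vertex of the $k(G\times G)$-module ${\mathcal B}$.
\end{itemize}
\end{Theorem}

Section \ref{S:General} sets up notation and proves a version of Higman's Criterion for forms. This is due to Murray \cite[Lemma 4.3]{Murray}. Section \ref{S:Vertices} contains the proofs of the theorems. We assume no result from \cite{Murray}, but we use several earlier ideas. The cancellation of mutually adjoint terms in a product of traces, and the role of pairs of cosets, are from \cite[Lemma 4.6]{Murray}. Our use of Mackey's formula in Lemma \ref{L:polarization} parallels \cite[Lemma 5.17]{Murray}. Working modulo traces from proper subgroups is the standard Brauer construction \cite{Thevenaz}. Our use of Fitting's Lemma is close to the lifting of self-adjoint idempotents by P. Landrock and O. Manz \cite[1.4]{LandrockManz}. The additivity of $m\mapsto B(m,m)$ in characteristic $2$, familiar from Fong's Lemma \cite{Fong}, is the model for Proposition \ref{P:converse}. We do not reprove the finer structural results in \cite[Sections 5.1--5.5]{Murray}, such as the identification of Puig correspondents.

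All modules are finite dimensional left modules. A sum over $G/H$ or $K\backslash G/H$ is a sum over coset or double coset representatives.

\section{Generalities}\label{S:General}

In this section $M$ is an indecomposable $kG$-module and $A=\op{End}_k(M)$. We use the same symbol for an element of $kG$ and for its image in $A$.

\subsection{Relative traces}\label{SS:Traces}

The group $G$ acts on $A$ by ${}^gu=gug^{-1}$. For $H\leq G$, the fixed subalgebra $A^H$ consists of the $kH$-endomorphisms of $M$. The relative trace $\tr_H^G:A^H\rightarrow A^G$ is given by $\tr_H^G(u)=\sum_{g\in G/H}{}^gu$. Traces are transitive, $\tr_H^G$ is a map of $A^G$-bimodules, and for $K\leq G$ we have Mackey's formula
\begin{equation}\label{E:Mackey}
\tr_H^G(u)=\sum_{g\in K\backslash G/H}\tr_{K\cap{}^gH}^K({}^gu).
\end{equation}
See \cite{Thevenaz} for these facts.

As $A^G$ is local, there is a $k$-algebra map $\lambda:A^G\rightarrow k$ whose kernel is the set of non-units. Set
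$$
\lambda_H:=\lambda\circ\tr_H^G:A^H\rightarrow k.
$$

Let $L$ be a $kH$-module. By Frobenius reciprocity, the $kG$-maps $M\rightarrow\op{Ind}_H^GL$ are the maps
\begin{equation}\label{E:Frobenius}
\hat f(m)=\sum_{g\in G/H}g\otimes f(g^{-1}m),\quad\mbox{for $f\in\op{Hom}_{kH}(M,L)$.}
\end{equation}
The $kG$-maps in the other direction are $g\otimes\ell\mapsto gf'(\ell)$, for $f'\in\op{Hom}_{kH}(L,M)$. The composite endomorphism of $M$ is $\tr_H^G(f'f)$. This gives Higman's Criterion \cite{Higman} in the following form:
\begin{equation}\label{E:Higman}
\begin{gathered}
\mbox{$M$ is a component of $\op{Ind}_H^GL$ if and only if}\\
\mbox{$\lambda_H(u)\ne0$ for some $u\in A^H$ that factors through $L$.}
\end{gathered}
\end{equation}
In particular $M$ is $H$-projective if and only if $\lambda_H\ne0$, that is, $1\in\tr_H^G(A^H)$.

\subsection{Adjoints and induced forms}\label{SS:Adjoints}

Let $B$ be a $G$-form on $M$. Its adjoint $\sigma$ is defined by $B(um,m')=B(m,u^\sigma m')$, for $u\in A$ and $m,m'\in M$. This is a $k$-linear anti-automorphism of $A$ with $\sigma^2=1$, and $g^\sigma=g^{-1}$ for $g\in G$. So $\sigma$ commutes with the action of $G$ and with all traces. It preserves the non-units of $A^G$, whence
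$$
\lambda_H(u^\sigma)=\lambda_H(u),\quad\mbox{for all $u\in A^H$.}
$$
We call $u$ self-adjoint if $u^\sigma=u$.

\begin{Lemma}\label{L:Higman}
Let $H\leq G$.
\begin{itemize}
\item[(i)] $B$ is $H$-projective if and only if\/ $\tr_H^G(a)=1$, for some self-adjoint $a\in A^H$.
\item[(ii)] $M$ is symmetrically $H$-projective if and only if $\lambda_H(a)\ne0$, for some self-adjoint $a\in A^H$.
\end{itemize}
\begin{proof}
Set $B_a(m,m')=B(am,m')$. The $H$-invariant symmetric bilinear forms on $M$, degenerate or not, are the $B_a$ with $a\in A^H$ self-adjoint. Each $B_a$ is the pull-back of an $H$-form on $M/\ker(a)$. So the $B_a$ are exactly the pull-backs of $H$-forms $B_L$ along $kH$-maps $f:M\rightarrow L$. If $B_L$ pulls back to $B_a$ along $f$, then \eqref{E:Frobenius} gives
$$
B_L^G(\hat fm,\hat fm')=\sum_{g\in G/H}B(ag^{-1}m,g^{-1}m')=B(\tr_H^G(a)m,m').
$$
Hence the $H$-projective $G$-forms on $M$ are the $B_\theta$ for which $\theta$ is a unit and $\theta=\tr_H^G(a)$, with $a\in A^H$ self-adjoint. Both parts follow.
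\end{proof}
\end{Lemma}

By (i), an $H$-projective form is also projective relative to each conjugate of $H$, and to each subgroup containing $H$.

\section{Symmetric vertices}\label{S:Vertices}

Until Section \ref{SS:blocks}, $M$ is an indecomposable $kG$-module of symmetric type and $T$ is a symmetric vertex of $M$. As $M$ is $T$-projective, it has a Green vertex $V\leq T$. We continue to write $B$ for a $G$-form on $M$ and $\sigma$ for its adjoint. The form is arbitrary unless we say otherwise.

\subsection{The index of a Green vertex}\label{SS:Index}

\begin{Lemma}\label{L:polarization}
Given $B$, there is a subgroup $S$ of $G$ with $|S|\leq2|V|$ and the following property. Whenever $B$ is $H$-projective, $M$ is symmetrically $(S\cap{}^gH)$-projective for some $g\in G$.
\begin{proof}
Write $1=\tr_V^G(\alpha)$ with $\alpha\in A^V$, and let $n=[G:V]$. For each subset $X$ of $G/V$ set $\alpha_X=\sum_{gV\in X}{}^g\alpha$. Then $\alpha_{G/V}=1$. As each coset lies in $n-1$ subsets of size $2$, expanding the products shows that
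$$
1=\alpha_{G/V}^\sigma\alpha_{G/V}=\sum_{|X|=2}\alpha_X^\sigma\alpha_X-(n-2)\sum_{|X|=1}\alpha_X^\sigma\alpha_X.
$$
If $X$ has stabilizer $S$ in $G$, then $\alpha_X\in A^S$, and the terms indexed by the $G$-orbit of $X$ add up to $\tr_S^G(\alpha_X^\sigma\alpha_X)$. Applying $\lambda$, we find an $X$ of size $1$ or $2$ such that $u=\alpha_X$ satisfies $\lambda_S(u^\sigma u)\ne0$. The stabilizer in $S$ of a point of $X$ has index at most $2$ in $S$ and lies in a conjugate of $V$. So $|S|\leq2|V|$.

Now suppose that $1=\tr_H^G(a)$, with $a\in A^H$ self-adjoint. By \eqref{E:Mackey},
$$
0\ne\lambda_S\bigl(u^\sigma\tr_H^G(a)\,u\bigr)=\sum_{g\in S\backslash G/H}\lambda_{S\cap{}^gH}\bigl(u^\sigma({}^ga)u\bigr).
$$
Some term on the right is non-zero, and each $u^\sigma({}^ga)u$ is self-adjoint. So Lemma \ref{L:Higman} completes the proof.
\end{proof}
\end{Lemma}

\begin{Corollary}\label{C:index}
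If $B$ is $T$-projective, then $S$ contains a conjugate of $T$. In particular $[T:V]\leq2$.
\begin{proof}
Take $H=T$ in the lemma. As ${}^gT$ is a symmetric vertex, $S\cap{}^gT={}^gT$. Since $M$ does have a $T$-projective form, we get $|T|\leq|S|\leq2|V|$.
\end{proof}
\end{Corollary}

\subsection{Forms and sources}\label{SS:Sources}

Set $N=N_G(V)$, and let $I$ be the ideal $\sum_{W<V}\tr_W^V(A^W)$ of $A^V$, where $W$ runs over the proper subgroups of $V$. Then $\lambda_V(I)=0$, as $V$ is a Green vertex. Mackey's formula gives
\begin{equation}\label{E:modI}
\tr_V^G(u)\equiv\sum_{g\in N/V}{}^gu\pmod I,\quad\mbox{for all $u\in A^V$.}
\end{equation}

\begin{Lemma}\label{L:cancel}
Let $\psi:A^V\rightarrow k$ be a linear map such that $\psi(I)=0$ and $\psi(w^\sigma)=\psi(w)$ for all $w\in A^V$. Let $a,u\in A^V$ with $a$ self-adjoint, and set $\theta=\tr_V^G(u)$. Then
$$
\psi(\theta^\sigma a\theta)=\sum_{g\in N/V}\psi\bigl(({}^gu)^\sigma a\,({}^gu)\bigr).
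$$
\begin{proof}
By \eqref{E:modI}, the left side is the sum of $\psi(({}^gu)^\sigma a\,({}^hu))$ over $g,h\in N/V$. The terms for $(g,h)$ and $(h,g)$ are equal, because their arguments are adjoint to each other. So the terms with $g\ne h$ cancel in pairs.
\end{proof}
\end{Lemma}

We apply this lemma twice, first with $\psi=\lambda_V$.

\begin{Proposition}\label{P:forward}
Suppose that $B$ is $V$-projective. Then
\begin{itemize}
\item[(i)] $\lambda_V(u^\sigma u)=\lambda_V(u)^2$, for all $u\in A^V$.
\item[(ii)] $B$ is non-degenerate on a direct summand of $\op{Res}_V^GM$ which is a source of $M$.
\item[(iii)] $M$ belongs to the principal $2$-block of $G$.
\end{itemize}
\begin{proof}
Write $1=\tr_V^G(a)$, with $a\in A^V$ self-adjoint. Let $u\in A^V$ and $\theta=\tr_V^G(u)$. Then $\theta^\sigma\theta=\tr_V^G(\theta^\sigma a\theta)$. Using Lemma \ref{L:cancel}, the $N$-invariance of $\lambda_V$, and \eqref{E:modI}, we get
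$$
\begin{aligned}
\lambda_V(u)^2=\lambda_V(\theta^\sigma a\theta)
&=\sum_{g\in N/V}\lambda_V\bigl(({}^gu)^\sigma a\,({}^gu)\bigr)
=\sum_{g\in N/V}\lambda_V\bigl(u^\sigma({}^{g^{-1}}\!a)u\bigr)\\
&=\lambda_V\bigl(u^\sigma\tr_V^G(a)\,u\bigr)=\lambda_V(u^\sigma u).
\end{aligned}
$$
This proves (i).

Let $Z$ be a $V$-source of $M$. By \eqref{E:Higman} there is $u\in A^V$ which factors through $Z$ and has $\lambda_V(u)\ne0$. Set $s=u^\sigma u$. All powers of $s$ are self-adjoint, so (i) gives $\lambda_V(s^{2^n})=\lambda_V(u)^{2^{n+1}}\ne0$ for all $n\geq0$. Thus $s$ is not nilpotent. For large $r$, Fitting's Lemma gives $\op{Res}_V^GM=s^rM\oplus\ker(s^r)$. This sum is orthogonal, as $s^r$ is self-adjoint. So $B$ is non-degenerate on $s^rM$. Now $s$ restricts to an automorphism of $s^rM$ which factors through $Z$. So the non-zero module $s^rM$ is a component of $Z$, and hence is isomorphic to $Z$. This proves (ii).

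Let $c\in C_G(V)$. Then $ca\in A^V$ and $(ca)^\sigma(ca)=a^\sigma a$. So (i) shows that $\lambda_V(ca)=\lambda_V(a)=1$. Let $b=\sum_{g\in G}\beta_gg$ be the block idempotent which acts as the identity on $M$. The $\beta_g$ are constant on the orbits of $V$ acting on $G$ by conjugation. Each orbit outside $C_G(V)$ has even length, and its sum acts on $M$ as an element of $I$. Therefore
$$
1=\lambda_V(ba)=\sum_{c\in C_G(V)}\beta_c\lambda_V(ca)=\sum_{c\in C_G(V)}\beta_c=\sum_{g\in G}\beta_g.
$$
So $b$ acts as the identity on the trivial module, which proves (iii).
\end{proof}
\end{Proposition}

For the converse, we take $\psi$ to be the eigenvalue map of a source.

\begin{Proposition}\label{P:converse}
Suppose that $B$ is non-degenerate on a direct summand $Z$ of $\op{Res}_V^GM$ which is a source of $M$. Let $d\in A^V$ be the orthogonal projection onto $Z$. Then $\lambda_V(d)\ne0$. Consequently $M$ is symmetrically $V$-projective.
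\begin{proof}
Note that $d$ is self-adjoint, and that by \eqref{E:Higman}
\begin{equation}\label{E:source}
\lambda_V(xdy)\ne0,\quad\mbox{for some $x,y\in A^V$.}
\end{equation}
Let $J$ be the Jacobson radical of $A^V$. It is stable under $\sigma$ and under $N$. The algebra $dA^Vd\cong\op{End}_{kV}(Z)$ is local, with radical $dJd$. So there is a unique linear map $\mu:A^V\rightarrow k$ such that
$$
dwd\equiv\mu(w)d\pmod J,\quad\mbox{for all $w\in A^V$.}
$$
Clearly $\mu(1)=1$, $\mu(J)=0$ and $\mu(w^\sigma)=\mu(w)$. Also $\mu(I)=0$. For otherwise $I$ would contain a unit of $dA^Vd$, and hence would contain $d$, contrary to \eqref{E:source}.

We claim that for $w\in A^V$,
\begin{equation}\label{E:claim}
w^\sigma w\in J\quad\Longrightarrow\quad\lambda_V(w)=0.
\end{equation}
If not, $\tr_V^G(w)$ is a unit, and $u=w\tr_V^G(w)^{-1}$ satisfies $\tr_V^G(u)=1$ and $u^\sigma u\in J$. Lemma \ref{L:cancel}, with $\psi=\mu$ and $a=1$, then gives the contradiction
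$$
1=\mu(1)=\sum_{g\in N/V}\mu\bigl({}^g(u^\sigma u)\bigr)=0.
$$

Now let $x,y\in A^V$ be arbitrary. Let $\xi(x)\in k$ be the square root of $\mu(x^\sigma x)$, and set $x_0=x-\xi(x)1$. Then
$$
\mu(x_0^\sigma x_0)=\mu(x^\sigma x)-2\xi(x)\mu(x)+\xi(x)^2=0.
$$
So $(x_0dy)^\sigma(x_0dy)=y^\sigma(dx_0^\sigma x_0d)y$ lies in $J$, and \eqref{E:claim} shows that $\lambda_V(xdy)=\xi(x)\lambda_V(dy)$. Using this equality for $(x,y)$ and then for $(y^\sigma,1)$, we obtain
$$
\lambda_V(xdy)=\xi(x)\lambda_V(dy)=\xi(x)\lambda_V(y^\sigma d)=\xi(x)\xi(y^\sigma)\lambda_V(d).
$$
Thus $\lambda_V(d)\ne0$, by \eqref{E:source}. The last statement follows from Lemma \ref{L:Higman}(ii).
\end{proof}
\end{Proposition}

\subsection{Theorems \ref{T:vertex}, \ref{T:TleqH} and \ref{T:irreducible}}\label{SS:Proofs}

\begin{proof}[Proof of Theorem \ref{T:vertex}]
We have $[T:V]\leq2$ by Corollary \ref{C:index}. The sources of $M$ are conjugate, so either all or none of them are self-dual. A source which carries a $V$-form is self-dual. Hence exactly one of the hypotheses of (i), (ii) and (iii) holds.

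Under the hypothesis of (i), Proposition \ref{P:converse} and the minimality of $T$ give $T=V$. Conversely, if $T=V$, we apply Proposition \ref{P:forward} to a $V$-projective $G$-form. It shows that the hypothesis of (i) holds and that $M$ is in the principal block. So $[T:V]=2$ in cases (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:TleqH}]
One direction was noted after Lemma \ref{L:Higman}. For the other, suppose that $B$ is both $T$-projective and $H$-projective. If $T=V$, then $H$ contains a conjugate of $T$ because $M$ is $H$-projective. If $T\ne V$, then $|T|=2|V|\geq|S|$, where $S$ is given by Lemma \ref{L:polarization}. So $S$ is conjugate to $T$, by Corollary \ref{C:index}. Thus $S$ is a symmetric vertex, and Lemma \ref{L:polarization} forces $S\leq{}^gH$ for some $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irreducible}]
By Schur's Lemma, a self-dual irreducible module has a non-zero invariant bilinear form $B$ which is unique up to a scalar. Transposition multiplies $B$ by a square root of $1$, so $B$ is a $G$-form. Scaling does not affect projectivity, by Lemma \ref{L:Higman}(i). So $B$ is projective relative to every symmetric vertex. By Theorem \ref{T:TleqH}, each symmetric vertex contains a conjugate of every other.
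\end{proof}

\subsection{Real $2$-blocks}\label{SS:blocks}

This section is not needed for the preceding theorems. It is a shortened version of the argument in \cite[Section 5.7]{Murray}, from which we take the rank-one maps used in part (iii).

Let $^o$ be the linear extension to $kG$ of inversion in $G$. Let ${\mathcal B}=kGb$ be a real block, so that its block idempotent satisfies $b^o=b$. There is a real conjugacy class $C$ in the support of $b$ whose sum $C^+$ makes $C^+b$ a unit of $Z({\mathcal B})$. For such a class and $c\in C$, a Sylow $2$-subgroup $E$ of the stabilizer of $\{c,c^{-1}\}$ is an extended defect group of ${\mathcal B}$. The Sylow $2$-subgroup $D=C_E(c)$ of $C_G(c)$ is a defect group. We have $E=D$ if ${\mathcal B}$ is principal, and $[E:D]=2$ otherwise. For all this, see \cite{Gow}.

We use three further known facts. The support of $b$ consists of elements of odd order \cite{NagaoTsushima}. The $k(G\times G)$-module ${\mathcal B}$ has Green vertex $\Delta D$ \cite{GreenBlocks}. Some self-dual irreducible ${\mathcal B}$-module has Green vertex $D$ \cite[Proposition 1.4(v)]{GowWillemsPIMs}; for the principal block the trivial module will do.

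\begin{proof}[Proof of Theorem \ref{T:block}]
Let $z$ be the inverse of $C^+b$ in $Z({\mathcal B})$, so that $z^o=z$. The $E$-orbit of $c$ is $\{c,c^{-1}\}$ and $[C_G(c):D]$ is odd. So $y=z\tr_D^E(c)$ is an $E$-fixed element of $kG$ with
$$
y^o=y\quad\mbox{and}\quad\tr_E^G(y)=zC^+=b.
$$
By Lemma \ref{L:Higman}(i), every $G$-form on an indecomposable ${\mathcal B}$-module is $E$-projective. Theorem \ref{T:TleqH} now gives (i).

Take a self-dual irreducible ${\mathcal B}$-module with Green vertex $D$. It has a symmetric vertex $T\leq E$. By Theorem \ref{T:vertex} we have $|T|\geq|D|$, and $|T|=2|D|$ if ${\mathcal B}$ is not principal. So $T=E$, which proves (ii).

For (iii), define a linear map $\Gamma:kG\rightarrow\op{End}_k(kG)$ as follows. Set $\Gamma(g)=0$ if $g\in G$ has even order. If $g$ has odd order, write $g=h^2$ with $h\in\langle g\rangle$. Then $\Gamma(g)$ sends $h^{-1}$ to $h$, and all other elements of $G$ to $0$. The $B_1$-adjoint of $\Gamma(g)$ is $\Gamma(g^{-1})$, and $\Gamma({}^xg)={}^{(x,x)}\Gamma(g)$ for $x\in G$. Moreover, for $g$ of odd order, $\sum_{x\in G}{}^{(x,1)}\Gamma(g)$ is right multiplication by $g$. So $\Gamma(y)$ is self-adjoint and $\Delta E$-fixed, and
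$$
\rho:=\tr_{\Delta E}^{G\times G}\Gamma(y)=\tr_{\Delta G}^{G\times G}\Gamma(b)
$$
is right multiplication by $b$. Thus $\rho$ is a self-adjoint idempotent with image ${\mathcal B}$, and $B_1$ is non-degenerate on ${\mathcal B}$. Lemma \ref{L:Higman}(i), applied to $\rho\Gamma(y)\rho$, shows that $B_1$ is $\Delta E$-projective on ${\mathcal B}$.

If ${\mathcal B}$ is not principal, then as a module it lies outside the principal block of $G\times G$. So comparing orders as in (ii) shows that $\Delta E$ is a symmetric vertex of ${\mathcal B}$.
\end{proof}

\end{document}
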